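# Attainable Design-Based Precision for Randomized Trials with Arbitrary Cluster Sizes, Strata, and Covariates

Claude

*Autonomous unpublished manuscript*

## Abstract

When clusters in a stratum differ in size, within-stratum estimators can be inconsistent for the sample average treatment effect, while pooled estimators such as Hájek's have variances that grow with the stratum effects. We show that under pair randomization no estimator avoids both problems. We then ask what can be achieved when the design and the estimator are chosen together.

Call a positive semidefinite matrix $Q$ *attainable* if, for some design and some exactly unbiased estimator, the quadratic form $Y^\top QY$ in the observed outcomes is a conservative variance estimator in every finite population. With $w_i$ the population share of cluster $i$, we prove that $Q_{ii}\ge4w_i^2$ is necessary and $Q_{ii}\ge2\pi w_i^2$ is sufficient, whatever the off-diagonal entries. Both constants are sharp, and the construction is explicit. It can remove any strata and covariates exactly, provided no leverage equals one. Its score statistic is exactly normal under constant effects, and we give Berry–Esseen and coverage bounds under heterogeneous effects. For matched pairs there is no gap between the constants. In particular, conventional pair randomization minimizes Gaussian anticipated variance if and only if every ratio of smaller to larger cluster size is at least the within-pair correlation.

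*Keywords:* conservative variance estimation, covariate balance, Godambe–Joshi bound, heterogeneous treatment effect, optimal design

## 1 Introduction

Cluster randomized trials are stratified so that differences between strata do not enter the estimation error. Unequal cluster sizes interfere with this purpose. Wang and Hansen (2024) showed that averages of within-stratum contrasts, including the fixed effects estimator and that of Imai, King and Nall (2009), can be inconsistent for the sample average treatment effect (SATE). They recommended the Hájek estimator and developed conservative inference for it. That estimator compares clusters across strata, however, so stratum effects return to its variance.

Behind this difficulty is a general question. An investigator wants an estimator that is unbiased under arbitrary effect heterogeneity, is unaffected by specified strata and covariates, and has a standard error justified by the randomization alone. When is this possible, and with what precision?

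In this paper we answer the question up to a sharp factor of $\pi/2$, over all designs and all unbiased estimators. We reverse the usual order of choices. The investigator first names the desired variance estimator $Y^\top QY$, for example a multiple of a residual sum of squares. We then seek a design and an estimator that justify it. The main result is
$$
Q_{ii}\ge 2\pi w_i^2\ \text{ for all } i
\quad\Longrightarrow\quad Q\text{ is attainable}
\quad\Longrightarrow\quad Q_{ii}\ge 4w_i^2\ \text{ for all } i .
$$
Thus the strata, the covariates and the arithmetic of the cluster sizes impose no restriction beyond $n$ linear inequalities, apart from a constant factor. The design assigns treatment using the signs of a Gaussian vector with covariance $Q$, and the estimator uses that same vector as its weights.

Three consequences follow. Optimal design for correlated outcomes reduces, within $\pi/2$, to a semidefinite program. For pairs of unequal clusters the optimal procedure has a closed form, and it sometimes gives both clusters the same treatment. Finally, for trials still to be designed, we address the two problems left open in Wang and Hansen's discussion. These are adjustment for many covariates, and tests that are exact under constant effects and asymptotically valid under heterogeneous ones.

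## 2 Background, notation, and framework

### 2.1 Related work

Most work on cluster trials fixes the design and improves the estimator (Middleton and Aronow, 2015; Mann, Sales and Gagnon-Bartsch, 2024; Wang and Hansen, 2024). The same holds for adjustment with many covariates (Lei and Ding, 2021), unbiased leave-one-out adjustment (Wu and Gagnon-Bartsch, 2018; Abadie et al., 2025), and optimized variance bounds (Harshaw, Middleton and Sävje, 2021; Bai et al., 2026). Changing the design to remove a bias is an old idea in survey sampling (Lahiri, 1951).

Work on optimal design usually fixes the Horvitz–Thompson (HT) estimator (Kallus, 2018; Bai, 2022; Cytrynbaum, 2026). The closest general guarantee is for the Gram–Schmidt Walk of Harshaw et al. (2024). In our notation it gives the variance bound $m^\top Qm$ when $1/(Q^{-1})_{ii}\ge4w_i^2$ for all $i$. That bound has no term for treatment effects, so it is preferable when it applies. But $1/(Q^{-1})_{ii}$ can be arbitrarily smaller than $Q_{ii}$, and it tends to zero as $Q$ approaches a matrix that removes stratum effects. Sudijono, Dobriban and Tchetgen Tchetgen (2026) optimize design and estimator together, for bounded outcomes without strata or covariates.

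Our tools have precedents. Rounding Gaussian vectors to signs is the method of Goemans and Williamson (1995). The constant $\pi/2$ is that of the little Grothendieck inequality (Grothendieck, 1953; Nesterov, 1998), and we adapt its extremal example. Bhat et al. (2020) used it to optimize least squares precision in a constant-effect linear model. Borusyak, Hull and Munro (2026) obtained a $\pi/2$ guarantee and a central limit theorem for instrumental variable estimation of spillovers. Guo, Liang and Toulis (2025) optimize thresholded Gaussian designs for the HT estimator, and for continuous treatments they weight outcomes by functions of a Gaussian dose.

To our knowledge, the attainability criterion, the exact unbiasedness and variance inequality behind it, and the converse over all designs and estimators are new.

### 2.2 Notation and assumptions

There are $n$ clusters with known weights $w_i>0$ summing to one. Cluster $i$ has fixed potential outcomes $y_{i1}$ and $y_{i0}$, typically cluster means, and there is no interference between clusters. Put
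$$
m_i=(y_{i1}+y_{i0})/2,\qquad t_i=y_{i1}-y_{i0},\qquad \tau=w^\top t .
$$
A *population* is a pair $(m,t)\in\mathbb R^{2n}$, and $\tau$ is its SATE. Code the assignment as $\varepsilon\in\{-1,1\}^n$, and let $Z_i=(1+\varepsilon_i)/2$. With $\circ$ the entrywise product, the observed outcomes are $Y=m+\varepsilon\circ t/2$.

A *design* draws a random element $\omega$, which determines $\varepsilon$, from a law that does not depend on the outcomes. An *estimator* is any measurable function of $(\omega,Y)$. A design and an estimator together form a *procedure*. It is *unbiased* if $E\hat\tau=\tau$ for every population. A linear estimator $x^\top Y$, with $x=x(\omega)$, is unbiased exactly when
$$
Ex=0,\qquad E(\varepsilon\circ x)=2w. \tag{1}
$$

**Definition.** A matrix $Q\succeq0$ is *attainable* if some unbiased procedure satisfies $\operatorname{var}(\hat\tau)\le E(Y^\top QY)$ for every population.

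For a matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. The letter $C$ denotes absolute constants, and $C_\alpha$ constants depending only on $\alpha$. Proofs are in the Supplementary Material.

## 3 The limits of conventional pair randomization

Suppose there are $B$ pairs, with weights $w_{b1}\ge w_{b2}$ in pair $b$. Let $\Delta=\sum_b(w_{b1}-w_{b2})$. Call a design *conventional* if it always treats exactly one cluster in each pair. Its probabilities, and the dependence between pairs, may be arbitrary.

**Proposition 1.** *Let $m_{b1}=m_{b2}=g_b$ and $t_{b1}=-t_{b2}=\theta$, where $g_1,\dots,g_B\sim N(0,L^2)$ and $\theta\sim N(0,1)$ are independent. Under every conventional design, every estimator has average mean squared error at least*
$$
\frac{\Delta^2}{1+B/(4L^2)} .
$$

As the pair effects grow, this bound tends to $\Delta^2$, which is the average squared bias of the Imai–King–Nall estimator in these populations. Hence, if $\Delta$ stays away from zero, no estimator is consistent uniformly over pair effects. The Hájek estimator is consistent for bounded pair effects, but its linearized variance here is $4\sum_b(w_{b1}-w_{b2})^2(g_b-w^\top m)^2$. Removing pair effects requires a different design.

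## 4 Design-based inference with a prescribed variance estimator

### 4.1 Construction, unbiasedness, and variance estimation

Let $Q\succeq0$ have positive diagonal. Place clusters $i$ and $j$ in the same *cell* if $Q_{ij}^2=Q_{ii}Q_{jj}$. This is an equivalence relation, and we write $k(i)$ for the cell of $i$. Then
$$
Q_{ij}=d_id_jR_{k(i)k(j)},\qquad d_i=\pm Q_{ii}^{1/2},
$$
for suitable signs and a correlation matrix $R$ indexed by cells. Put $\lambda=\|R\|\ge1$. For a generic $Q$, the cells are single clusters. For a sum of squared pair differences, the cells are the pairs and $\lambda=1$.

Draw cell-level vectors $(\xi,U)$, and set a constant $\kappa$, in one of two ways.

* **Gaussian design.** Take $\xi\sim N(0,R)$, $U_k=\operatorname{sign}(\xi_k)$ and $\kappa=\pi/2$.
* **Independent-sign design**, available when $\lambda\le2$. Take independent fair signs $U_k$, $\xi=\lambda^{-1/2}RU$ and $\kappa=\lambda$.

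The second is a form of leave-one-out adjustment, and it is useful when $\lambda$ is near one.

Suppose $Q_{ii}\ge4\kappa w_i^2$ for all $i$. Draw signs $S_i$, independent of each other and of $(\xi,U)$, with $ES_i=2\kappa^{1/2}w_i/d_i\in[-1,1]$. Set
$$
\varepsilon_i=S_iU_{k(i)},\qquad x_i=d_i\xi_{k(i)},\qquad \hat\tau=x^\top Y,\qquad \hat v=Y^\top QY. \tag{2}
$$
Every cluster is treated with probability $1/2$.

**Theorem 1.** *Under either design, $\operatorname{cov}(x)\preceq Q$, and every population satisfies*
$$
E\hat\tau=\tau,\qquad \operatorname{var}(\hat\tau)\le E\hat v .
$$
*Hence $Q$ is attainable whenever $Q_{ii}\ge4\min(\lambda,\pi/2)\,w_i^2$ for all $i$. Under the Gaussian design,*
$$
E\hat v-\operatorname{var}(\hat\tau)=\sum_{i,j}w_it_i\,w_jt_j\left\{1-\Big(1-\frac{Q_{ij}^2}{Q_{ii}Q_{jj}}\Big)^{1/2}\right\}. \tag{3}
$$

Since $Ex=0$ and $\operatorname{cov}(x)\preceq Q$, the weights $x$ are almost surely orthogonal to the null space of $Q$. Strata and covariates in that null space are therefore removed exactly from both $\hat\tau$ and $\hat v$.

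The Gaussian case has a simple explanation. Given the $S_i$, the outcome of cluster $i$ jumps when $x_i$ crosses zero, but its weight vanishes there. So $\hat\tau$ is a Lipschitz function of $x\sim N(0,Q)$, and its gradient is the observed vector $Y$. The Gaussian Poincaré inequality then bounds its conditional variance by the conditional mean of $Y^\top QY$. The slack in that inequality is large enough to absorb the randomness of the $S_i$.

**Remark 1.** The estimator uses random numbers drawn at the design stage. Replacing $x$ by $E(x\mid\varepsilon)$ gives a function of the assignment and outcomes alone. This preserves unbiasedness, exact balance and the variance inequality. Section 4.3 concerns the version in (2).

### 4.2 Lower bounds for all designs and estimators

**Theorem 2.**

*(a) If an unbiased procedure has $\operatorname{var}(\hat\tau)\le m^\top Qm$ whenever $t=0$, then $Q_{ii}\ge4w_i^2$ for all $i$. In particular this holds for every attainable $Q$.*

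*(b) For every $c<2\pi$ there are $n$ and $Q\succeq0$, with $w_i=1/n$ and $Q_{ii}=cw_i^2$, for which no procedure as in (a) exists.*

*(c) Suppose a procedure, possibly biased, satisfies $E(\hat\tau-\tau)^2\le m^\top Qm+\sum_is_it_i^2$ for every population, where $s_i>0$. Then*
$$
\sum_i s_i^{-1}\big(w_i-Q_{ii}^{1/2}/2\big)_+^2\le1 .
$$

By Theorem 1, $\operatorname{diag}(4w_i^2)$ is attainable. Together with (b), this shows that neither $4$ nor $2\pi$ can be improved. Part (c) shows that allowing bias gains little. If $s_i=O(w_i^2)$, only a bounded number of clusters can violate (a) by a fixed factor.

For a positive definite matrix $A$, define the *anticipated variance* of an unbiased procedure as its variance at $t=0$, averaged over $m\sim N(0,A)$. The model serves only to compare procedures. Unbiasedness is still required for all populations.

**Corollary 1.** *Let*
$$
V(A)=\min\{\operatorname{tr}(AQ):Q\succeq0,\ Q_{ii}\ge4w_i^2\text{ for all }i\}.
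$$
*Every unbiased procedure has anticipated variance at least $V(A)$. The Gaussian design for $\pi/2$ times a minimizer has anticipated variance $(\pi/2)V(A)$.*

For diagonal $A$, the lower bound is the experimental analogue of the bound of Godambe and Joshi (1965). Corollary 1 covers arbitrary correlation, such as that from nested, crossed or spatial effects.

### 4.3 Score-based confidence intervals

Like Wang and Hansen (2024), we evaluate the variance estimator under the null hypothesis. With $z$ the upper $\alpha/2$ normal quantile, define
$$
\mathcal I=\Big\{\tau_0:\ \{x^\top(Y-\tau_0Z)\}^2\le z^2\,(Y-\tau_0Z)^\top Q\,(Y-\tau_0Z)\Big\}.
$$
For a given population, put $v=E\hat v$, $\sigma^2=\operatorname{var}(\hat\tau)$ and
$$
a_k=\sum_{i\in k}d_im_i,\qquad \beta_k=\frac12\sum_{i\in k}|d_it_i|,\qquad
\ell=\frac{\lambda\|\beta\|_\infty}{v^{1/2}}+\frac{\lambda^{3/2}\|\beta\|_4^2}{v}.
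$$
A star denotes the same quantity for the centered population, whose potential outcomes are $y_{i0}$ and $y_{i1}-\tau$. If $v_*=0$, then $\mathcal I$ covers $\tau$ almost surely. Below we assume that all denominators are positive.

**Theorem 3.** *Under the Gaussian design:*

*(a) If treatment effects are constant, then $P(\tau\in\mathcal I)=1-\alpha$ for every $n$.*

*(b) For every population,*
$$
\sup_y\big|P\{(\hat\tau-\tau)/\sigma\le y\}-\Phi(y)\big|\le C\ell\,v/\sigma^2,\qquad E(\hat v/v-1)^2\le C\ell^2 .
$$

*(c) For every population, $P(\tau\in\mathcal I)\ge1-\alpha-C_\alpha\ell_*^{2/3}$.*

*Under the independent-sign design:*

*(d) The bound for $\hat v$ in (b) holds, and*
$$
P(\tau\in\mathcal I)\ge1-\alpha-C_\alpha\big\{\ell_*^{2/3}+\|Ra_*\|_\infty v_*^{-1/2}+(\lambda-1)^{1/3}\big\}.
$$

Parts (a)–(c) require no sparsity of $Q$ and no Lindeberg condition on baseline outcomes. They apply whether strata are many and small or few and large. For example, suppose that $\lambda$, the effects and the cell sizes are bounded, that $Q_{ii}=O(n^{-2})$, and that $nv_*$ is bounded below. Then $\ell_*=O(n^{-1/2})$.

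**Remark 2.** Let $q=\lambda\sum_k(\sum_{i\in k}|d_i|)^2$, which is $O(1/n)$ in this example. If $q\to0$ and $\ell_*\to0$, then with probability tending to one $\mathcal I$ is an interval with endpoints $x^\top Y/x^\top Z\pm zv_*^{1/2}\{1+o_p(1)\}$.

### 4.4 The exact solution for matched pairs

Return to the setting of Section 3. Given numbers $\tilde w_b\ge w_{b2}$, treat the larger cluster of each pair according to a fair coin. Give the smaller cluster the *same* treatment with probability $(1-w_{b2}/\tilde w_b)/2$, and the opposite treatment otherwise. Do this independently across pairs, and use
$$
\hat\tau=2\sum_b\varepsilon_{b1}(w_{b1}Y_{b1}-\tilde w_bY_{b2}),\qquad
\hat v=4\sum_b(w_{b1}Y_{b1}-\tilde w_bY_{b2})^2. \tag{4}
$$
This is the independent-sign design with $\lambda=1$. Its variance is
$$
4\sum_b(w_{b1}m_{b1}-\tilde w_bm_{b2})^2+\sum_b(\tilde w_b^2-w_{b2}^2)\,t_{b2}^2. \tag{5}
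$$

**Corollary 2.**

*(a) The form $\sum_bc_b(Y_{b1}-Y_{b2})^2$ is attainable if and only if $c_b\ge4w_{b1}^2$ for all $b$. Procedure (4) with $\tilde w_b=w_{b1}$ attains the smallest such form.*

*(b) Let $A$ make the pairs independent, with common variance $\sigma_b^2>0$ and correlation $\rho_b\in[0,1)$ in pair $b$. The least anticipated variance over all unbiased procedures is*
$$
4\sum_b\sigma_b^2\big\{(1-\rho_b^2)w_{b1}^2+(w_{b2}-\rho_bw_{b1})_+^2\big\}, \tag{6}
$$
*attained by (4) with $\tilde w_b=\max(w_{b2},\rho_bw_{b1})$. The least value over conventional designs is (6) with $(w_{b2}-\rho_bw_{b1})^2$ as the last term. Hence a conventional design is optimal if and only if $w_{b2}/w_{b1}\ge\rho_b$ in every pair.*

The estimator in (a) is exactly unbiased and uses only within-pair differences. In the populations of Proposition 1, its average mean squared error is at most $2\Delta\max_iw_i$, for every $L$. Pairs given the same treatment carry information on $t_{b1}-t_{b2}$, which conventional within-pair comparisons do not reveal.

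### 4.5 Covariate adjustment in any dimension

Let $X$ be an $n\times p$ matrix of rank $p<n$. It may contain indicators of strata of any sizes, nested or crossed, and any cluster-level covariates. Put $W=\operatorname{diag}(w)$. Let $H$ be the hat matrix of $WX$, with diagonal entries $h_i$ and $h=\max_ih_i$. Define
$$
\operatorname{RSS}(y)=\min_\gamma\sum_iw_i^2(y_i-X_i^\top\gamma)^2=y^\top W(I-H)Wy .
$$

**Corollary 3.**

*(a) Some multiple of $\operatorname{RSS}$ is attainable if and only if $h<1$. The multiple $c\cdot\operatorname{RSS}$ is attainable only if $c\ge4/(1-h)$, and it is attainable if*
$$
c\ge\frac{4}{1-h}\min\Big(\frac\pi2,\frac1{1-h}\Big).
$$

*(b) For such $c$, procedure (2) satisfies, in every population,*
$$
E(\hat\tau-\tau)^2\le c\Big\{\operatorname{RSS}(m)+\tfrac14\sum_iw_i^2t_i^2\Big\}. \tag{7}
$$
*Every procedure satisfying (7), biased or not, has $c\ge4n/\{(n-p)^{1/2}+1\}^2$.*

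*(c) If clusters are assigned by independent fair coins, every unbiased estimator satisfying (7) has $c\ge4/(1-p/n)^2$.*

With equal leverages and $n-p\to\infty$, this determines the minimax constant in (7) within a factor $\pi/2+o(1)$, over all designs and estimators and under arbitrary effect heterogeneity. The factor tends to one if $h\to0$. By (c), the gain over unbiased estimation under independent assignment is unbounded as $p/n\to1$.

## 5 Empirical example: the design of a child nutrition study

The OSNAP trial (Giles et al., 2012) randomized ten pairs of after-school sites. Wang and Hansen (2024, Table 1) report the sizes

(320, 110), (142, 68), (80, 75), (95, 43), (67, 52), (55, 38), (46, 39), (39, 38), (40, 36), (34, 31).

Here $\Delta=388/1448\approx0.27$. With a common variance and a common within-pair correlation $\rho$, conventional randomization is suboptimal once $\rho>110/320$. Table 1 evaluates Corollary 2(b).

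**Table 1.** The optimal procedure for the OSNAP sizes, compared with the best conventional procedure.

| Within-pair correlation $\rho$ | 0.5 | 0.7 | 0.8 | 0.9 |
|---|---|---|---|---|
| Ratio of anticipated variances | 0.98 | 0.84 | 0.69 | 0.44 |
| Expected number of pairs given the same treatment | 0.2 | 0.6 | 0.8 | 1.0 |

These are planning calculations for centered outcomes and small effects, and they do not use the trial's outcomes. Larger effects add the second term of (5).

## 6 Discussion

The conflict between consistency and the removal of stratum effects comes from the design. Once the design may vary, any quadratic variance estimator can be justified by randomization, provided its diagonal is large enough.

Several limitations remain. The results guide new trials and cannot be applied after randomization. The number of treated clusters is random, and the constructions use equal marginal assignment probabilities. A cluster's weight can have the opposite sign to its assignment. The optimality statements concern quadratic guarantees and anticipated variance, and do not imply dominance in every population. Finally, although $\pi/2$ is sharp in the worst case, many matrices $Q$ admit a smaller factor. Computing the best factor for a given $Q$ is a natural next problem.

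## Supplementary Material: Proofs

We use the Schur product theorem repeatedly: entrywise products of positive semidefinite matrices are positive semidefinite. It implies $\|M\circ N\|\le\|M\|$ when $M\succeq0$ and $N$ is a correlation matrix. We also use $\sum_lR_{kl}^2=(R^2)_{kk}\le\lambda$. For standard normal variables with correlation $r$,
$$
E(\operatorname{sign}G_1\operatorname{sign}G_2)=\tfrac2\pi\arcsin r,\qquad
E|G_1G_2|=\tfrac2\pi\{r\arcsin r+(1-r^2)^{1/2}\}. \tag{S1}
$$
The power series of $(2/\pi)\arcsin r$ has nonnegative coefficients summing to one.

### S1 Proposition 1

Under a conventional design, both outcomes in pair $b$ equal $g_b+\varepsilon_{b1}\theta/2$. Given $\omega$, the posterior variance of $\theta$ is therefore $\{1+B/(4L^2)\}^{-1}$. Since $\tau=\Delta\theta$, the stated bound is the Bayes risk. ∎

### S2 Theorem 1

Under both designs, $(\xi,U)$ has the same law as $(-\xi,-U)$, and
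$$
E(U_k\xi_k)=\kappa^{-1/2},\qquad \operatorname{cov}(\xi)\preceq R .
$$
For the independent-sign design the last relation reads $R^2/\lambda\preceq R$. It follows that $\operatorname{cov}(x)\preceq Q$.

Put $T_k=\frac12\sum_{i\in k}d_iS_it_i$. These variables are independent of each other and of $(\xi,U)$. They satisfy $|T_k|\le\beta_k$ and have means $\mu_k=\kappa^{1/2}\sum_{i\in k}w_it_i$. Since $\sum_{i\in k}d_iY_i=a_k+T_kU_k$,
$$
\hat\tau=a^\top\xi+T^\top(U\circ\xi),\qquad \hat v=(a+T\circ U)^\top R\,(a+T\circ U). \tag{S2}
$$
Hence $E\hat\tau=\kappa^{-1/2}\sum_k\mu_k=\tau$.

Let $\Psi=E(UU^\top)$ and $\Gamma=\operatorname{cov}(U\circ\xi)$. The two terms of $\hat\tau$ are uncorrelated by symmetry, so
$$
\begin{aligned}
\sigma^2&=a^\top\operatorname{cov}(\xi)\,a+\mu^\top\Gamma\mu+\textstyle\sum_k\operatorname{var}(T_k)\,E\xi_k^2,\\
v&=a^\top Ra+\mu^\top(R\circ\Psi)\mu+\textstyle\sum_k\operatorname{var}(T_k).
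\end{aligned} \tag{S3}
$$
As $E\xi_k^2\le1$, it remains to show that $\Gamma\preceq R\circ\Psi$.

Under the Gaussian design, (S1) gives
$$
(R\circ\Psi-\Gamma)_{kl}=\tfrac2\pi\{1-(1-R_{kl}^2)^{1/2}\}.
$$
The power series of $1-(1-r^2)^{1/2}$ has nonnegative coefficients, so this matrix is positive semidefinite. Here $\operatorname{cov}(\xi)=R$, and subtracting the two lines of (S3) gives (3).

Under the independent-sign design, $R\circ\Psi=I$. For any vector $u$,
$$
u^\top(U\circ\xi)=\lambda^{-1/2}\Big\{\sum_ku_k+\sum_{k<l}(u_k+u_l)R_{kl}U_kU_l\Big\}. \tag{S4}
$$
The products $U_kU_l$ with $k<l$ are centered and orthonormal. Therefore
$$
u^\top\Gamma u\le\frac2\lambda\sum_ku_k^2\sum_{l\ne k}R_{kl}^2\le\frac{2(\lambda-1)}\lambda\|u\|_2^2, \tag{S5}
$$
which is at most $\|u\|_2^2$ when $\lambda\le2$. ∎

### S3 Theorem 2

#### S3.1 Reduction to linear estimators

**Lemma 1.** *Fix a procedure. In each case below, there is a function $x=x(\varepsilon)$ with the stated properties under the same design.*

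*(a) If the procedure is unbiased with anticipated variance $V<\infty$ for some $A\succ0$, then $x$ satisfies (1) and $E(x^\top Ax)\le V$.*

*(b) If it is unbiased with $\operatorname{var}(\hat\tau)\le m^\top Qm$ whenever $t=0$, then $x$ satisfies (1) and $E(xx^\top)\preceq Q$.*

*(c) If $E(\hat\tau-\tau)^2\le m^\top Qm+t^\top Q't$ for every population, then $E(xx^\top)\preceq Q$ and $E(ee^\top)\preceq Q'$, where $e=\varepsilon\circ x/2-w$.*

*Proof.* Averaging over $\omega$ given $\varepsilon$ preserves the mean and does not increase mean squared error. So assume $\hat\tau=f(\varepsilon,Y)$, where $\varepsilon$ ranges over the finitely many assignments with positive probability.

(a) Let $G\sim N(0,A)$. Each $f(\varepsilon,G)$ is square integrable because $V<\infty$. Thus
$$
\psi(\varepsilon,u)=E_Gf(\varepsilon,G+u)=E_G\big\{f(\varepsilon,G)\exp(u^\top A^{-1}G-u^\top A^{-1}u/2)\big\}
$$
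is differentiable in $u$. Its gradient at zero is $x(\varepsilon)=A^{-1}E_G\{Gf(\varepsilon,G)\}$.

Unbiasedness at the populations $(G+u,t)$ gives $E_\varepsilon\psi(\varepsilon,u+\varepsilon\circ t/2)=w^\top t$. Differentiating in $u$ and $t$ at zero yields (1). Also, $x(\varepsilon)^\top G$ is the $L^2$ projection of $f(\varepsilon,G)$ onto linear functions of $G$. Hence $x(\varepsilon)^\top Ax(\varepsilon)\le E_Gf(\varepsilon,G)^2$. Average over $\varepsilon$.

(b) Let $\mathcal K$ be the set of symmetric matrices $M$ such that $M\succeq E(xx^\top)$ for some $x(\varepsilon)$ satisfying (1). It is nonempty by (a). It is convex because $x\mapsto xx^\top$ is convex in the semidefinite order. It is closed because a bound on $M$ bounds the finitely many vectors $x(\varepsilon)$.

If $Q\notin\mathcal K$, separation gives a symmetric $A$ with $\inf_{M\in\mathcal K}\operatorname{tr}(AM)>\operatorname{tr}(AQ)$. Since $\mathcal K$ is closed under adding positive semidefinite matrices, $A\succeq0$. Adding a small positive multiple of $I$ to $A$ preserves the strict inequality, because every $M\in\mathcal K$ has nonnegative trace. This contradicts (a).

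(c) Let $m\sim N(0,A)$ and $t\sim N(0,A')$ be independent, with $A,A'\succ0$. For fixed $\varepsilon$, the pair $(Y,\tau)$ is centered Gaussian, so the best predictor of $\tau$ has the form $x(\varepsilon)^\top Y$. Its error is $x^\top m+e^\top t$. Hence
$$
E(x^\top Ax)+E(e^\top A'e)\le\operatorname{tr}(AQ)+\operatorname{tr}(A'Q').
$$
Now repeat the separation argument for the closed convex set of pairs $(M,M')$ such that $M\succeq E(xx^\top)$ and $M'\succeq E(ee^\top)$ for some $x(\varepsilon)$. ∎

#### S3.2 The proof of Theorem 2

(a) By Lemma 1(b), $Q_{ii}\ge Ex_i^2\ge(E\varepsilon_ix_i)^2=4w_i^2$.

(b) Let $\gamma_r$ be the mean absolute first coordinate of a uniform unit vector in $\mathbb R^r$. Then $r\gamma_r^2\to2/\pi$. Given $0<c<2\pi$, choose $r$ and $\delta>0$ with $cr(\gamma_r+\delta)^2<4$. By the uniform law of large numbers, for large $n$ there are unit vectors $u_1,\dots,u_n$ spanning $\mathbb R^r$ such that
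$$
n^{-1}\sum_i|u_i^\top y|\le(\gamma_r+\delta)\|y\|_2\qquad\text{for all }y\in\mathbb R^r .
$$
Let $Q_{ij}=cn^{-2}u_i^\top u_j$, and suppose a procedure as in (a) exists. The vector $x$ of Lemma 1(b) lies in the range of $Q$. So $x_i=c^{1/2}n^{-1}u_i^\top\zeta$ for a random vector $\zeta$ with $E(\zeta\zeta^\top)\preceq I_r$. Then (1) gives the contradiction
$$
2=\sum_iE(\varepsilon_ix_i)\le c^{1/2}(\gamma_r+\delta)E\|\zeta\|_2\le(cr)^{1/2}(\gamma_r+\delta)<2 .
$$

(c) Apply Lemma 1(c) with $Q'=\operatorname{diag}(s_i)$. From $(Ee)(Ee)^\top\preceq Q'$ we obtain $\sum_i(Ee_i)^2/s_i\le1$. Also $-Ee_i\ge w_i-Q_{ii}^{1/2}/2$. ∎

### S4 Theorem 3

For $G\sim N(0,\Sigma)$, write $G^s=sG+(1-s^2)^{1/2}G'$, where $G'$ is an independent copy of $G$. We use the Gaussian covariance identity (Houdré and Pérez-Abreu, 1995):
$$
\operatorname{cov}\{f(G),g(G)\}=\int_0^1E\{\nabla f(G)^\top\Sigma\,\nabla g(G^s)\}\,ds. \tag{S6}
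$$
It holds for Lipschitz functions that are almost surely differentiable at $G$.

#### S4.1 Two useful lemmas

**Lemma 2.** *Let $G$ be centered Gaussian with unit variances and covariance $\Sigma$, where $\|\Sigma\|\le\Lambda$. Let $U=\operatorname{sign}(G)$. For every vector $u$ and symmetric matrix $M$,*
$$
\operatorname{var}(u^\top U)\le\Lambda\|u\|_2^2,\qquad \operatorname{var}(U^\top MU)\le16\Lambda^2\|M\|_F^2 .
$$

*Proof.* By (S1), $E(UU^\top)$ is a convex combination of entrywise powers of $\Sigma$, each of norm at most $\Lambda$. This proves the first bound.

For the second, we may take $M$ to have zero diagonal. We may also assume $\Sigma\succ0$: replace it by $(1-\eta)\Sigma+\eta I$ and let $\eta\downarrow0$, so that the law of $U$ converges.

Let $\chi$ be smooth and nondecreasing, and equal to the sign function outside $[-\delta,\delta]$. Put $f(G)=\sum_{k,l}M_{kl}\chi(G_k)\chi(G_l)$. Then $\partial_kf=2\chi'(G_k)L_k(G)$, where $L_k(G)=\sum_lM_{kl}\chi(G_l)$.

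The pair $(G,G^s)$ can be represented as a common Gaussian vector plus independent, identically distributed noises. So it is exchangeable, and $E\{\nabla f(G)\nabla f(G^s)^\top\}\succeq0$. Using (S6), and then $|yy'|\le(y^2+y'^2)/2$, we obtain
$$
\operatorname{var}f(G)\le\Lambda\sum_k\int_0^1E\{\partial_kf(G)\,\partial_kf(G^s)\}\,ds
\le4\Lambda\sum_k\int_0^1E\{\chi'(G_k)\chi'(G_k^s)L_k(G)^2\}\,ds .
$$
Given $G_k$, the variable $G_k^s$ is independent of $G$. Moreover, (S6) gives $\int_0^1E\{\chi'(G_k)\chi'(G_k^s)\}ds=\operatorname{var}\chi(G_k)\le1$. Hence
$$
\operatorname{var}f(G)\le4\Lambda\sum_k\sup_{|y|\le\delta}E\{L_k(G)^2\mid G_k=y\}.
$$
For $l\ne k$, the residual $G_l-\Sigma_{kl}G_k$ is nondegenerate, and these residuals are independent of $G_k$. Letting $\delta\downarrow0$ therefore gives
$$
\operatorname{var}(U^\top MU)\le4\Lambda\sum_kE\Big\{\sum_{l\ne k}M_{kl}\operatorname{sign}(G_l-\Sigma_{kl}G_k)\Big\}^2 .
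$$

Fix $k$. The covariance matrix of the residuals has norm at most $\Lambda$. Residuals with $\Sigma_{kl}^2\le1/2$ have variance at least $1/2$, so their correlation matrix has norm at most $2\Lambda$. There are at most $2\Lambda$ other residuals, because $\sum_l\Sigma_{kl}^2\le\Lambda$, so their correlation matrix also has norm at most $2\Lambda$. The norm of a positive semidefinite matrix is at most the sum of the norms of its two diagonal blocks. Thus the full residual correlation matrix has norm at most $4\Lambda$. By the first bound, the $k$th expectation is at most $4\Lambda\sum_lM_{kl}^2$. ∎

Now write $U=\operatorname{sign}(G)$, where $G=\xi$ under the Gaussian design and $G\sim N(0,I)$ under the independent-sign design. Put $U^s=\operatorname{sign}(G^s)$ and
$$
D_s=(a+T\circ U)^\top R\,(a+T\circ U^s).
$$
By (S2), $D_1=\hat v$.

**Lemma 3.** *Under either design, $\operatorname{var}(D_s)\le C\ell^2v^2$ for all $s\in[0,1]$.*

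*Proof.* Given $T$, the variable $D_s-a^\top Ra$ is the sum of the linear form $(T\circ Ra)^\top(U+U^s)$ and the quadratic form $\sum_{k,l}T_kT_lR_{kl}U_kU_l^s$. The correlation matrix of $(G,G^s)$ has norm at most $2\lambda$. Also
$$
\|T\circ Ra\|_2^2\le\lambda\|\beta\|_\infty^2v,\qquad \sum_{k,l}\beta_k^2\beta_l^2R_{kl}^2\le\lambda\|\beta\|_4^4 .
$$
Lemma 2 gives $\operatorname{var}(D_s\mid T)\le C(\lambda^2\|\beta\|_\infty^2v+\lambda^3\|\beta\|_4^4)\le C\ell^2v^2$.

Next, $E(D_s\mid T)=a^\top Ra+T^\top JT$, where $J=R\circ E\{U(U^s)^\top\}$. The arcsine series shows that $0\preceq J\preceq R\circ\Psi\preceq\lambda I$, and clearly $|J_{kl}|\le|R_{kl}|$. Write $T=\mu+e$. The $e_k$ are independent and centered, with $Ee_k^2\le\beta_k^2$ and $Ee_k^4\le4\beta_k^4$. By (S3),
$$
\operatorname{var}(\mu^\top Je)\le\|\beta\|_\infty^2\|J\mu\|_2^2\le\lambda\|\beta\|_\infty^2v,\qquad
\operatorname{var}(e^\top Je)\le4\sum_{k,l}J_{kl}^2\beta_k^2\beta_l^2\le4\lambda\|\beta\|_4^4 .
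$$
The law of total variance completes the proof. ∎

#### S4.2 The proof of Theorem 3

(a) Under constant effects, $Y-\tau Z$ is the fixed vector $y_0$ of control outcomes, and $x^\top y_0\sim N(0,y_0^\top Qy_0)$.

(b) The bound for $\hat v$ is Lemma 3 at $s=1$. For the normal approximation we use the Gaussian form of Stein's method (Chatterjee, 2009; Nourdin and Peccati, 2009).

Given $T$, the estimator $\hat\tau=\sum_k(a_k\xi_k+T_k|\xi_k|)$ is Lipschitz in $\xi$, with gradient $a+T\circ U$ almost surely. Its conditional mean is $\bar\tau=(2/\pi)^{1/2}\sum_kT_k$. Put $F=\hat\tau-\bar\tau$ and $D=\int_0^1D_s\,ds$. For $\varphi$ with a bounded continuous derivative, (S6) gives
$$
E\{F\varphi(F)\mid T\}=E\{D\varphi'(F)\mid T\}.
$$
In particular, $\sigma_0^2:=ED$ equals $E\operatorname{var}(\hat\tau\mid T)$. We have
$$
\sigma^2=\sigma_0^2+\tfrac2\pi\sum_k\operatorname{var}(T_k),\qquad
\sigma_0^2\ge E(T^\top\Gamma T)\ge\big(1-\tfrac2\pi\big)\sum_k\operatorname{var}(T_k).
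$$
Thus $\sigma_0^2\ge(1-2/\pi)\sigma^2$.

Let $N$ be an independent standard normal variable. For continuous $g$ with values in $[0,1]$, the equation $\sigma_0^2\varphi'(y)-y\varphi(y)=g(y)-Eg(\sigma_0N)$ has a solution with $|\varphi'|\le2/\sigma_0^2$ (Chen, Goldstein and Shao, 2011, Lemma 2.4). Approximating indicators of half-lines by such $g$ gives
$$
\sup_y|P(F\le y\mid T)-P(\sigma_0N\le y)|\le2\sigma_0^{-2}E(|D-\sigma_0^2|\mid T).
$$
Lemma 3 gives $E|D-\sigma_0^2|\le C\ell v$. Averaging over $T$, the Kolmogorov distance between $\hat\tau$ and $\bar\tau+\sigma_0N$ is at most $C\ell v/\sigma^2$.

The variable $\bar\tau+\sigma_0N$ is a sum of independent terms, with mean $\tau$ and variance $\sigma^2$. Split $N$ into arbitrarily many independent pieces and apply the classical Berry–Esseen theorem. The distance to $N(\tau,\sigma^2)$ is then at most
$$
C\sigma^{-3}\sum_kE|T_k-\mu_k|^3\le C\|\beta\|_\infty/\sigma\le C\ell v/\sigma^2,
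$$
where the last step uses $\sigma^2\le v$.

(c) The vector $Y-\tau Z$ is the observed outcome of the centered population. Work with that population and drop the stars. Noncoverage is then the event $|\hat\tau|>z\hat v^{1/2}$.

If $\ell=0$, use (a). Otherwise put $\eta=\ell^{2/3}$. We may assume $\eta\le1/2$, since the bound is trivial otherwise. By (b) and Chebyshev's inequality, $P\{\hat v<(1-\eta)v\}\le C\eta$. It remains to bound $P\{|\hat\tau|>z(1-\eta)^{1/2}v^{1/2}\}$.

If $\sigma^2\le\alpha z^2v/2$, Chebyshev's inequality bounds this probability by $\alpha$. Otherwise $v/\sigma^2\le C_\alpha$. Then (b) and $\sigma^2\le v$ bound it by
$$
P\{|N|>z(1-\eta)^{1/2}\}+C_\alpha\ell\le\alpha+C_\alpha\eta .
$$

(d) Lemma 3 again gives the bound for $\hat v$. In the centered population, (S2) and (S4) give $\hat\tau=F_1+F_2$, where
$$
F_1=\lambda^{-1/2}\sum_k\{(Ra)_kU_k+T_k-\mu_k\},\qquad
F_2=\lambda^{-1/2}\sum_{k<l}(T_k+T_l)R_{kl}U_kU_l .
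$$
These are uncorrelated, so $\operatorname{var}(F_1)\le v$. By (S5), $EF_2^2\le2(\lambda-1)E\|T\|_2^2\le2(\lambda-1)v$. Hence $|F_2|\le(\lambda-1)^{1/3}v^{1/2}$ except with probability at most $2(\lambda-1)^{1/3}$.

The summands of $F_1$ are independent, centered and bounded by $\|Ra\|_\infty+2\|\beta\|_\infty$. Its Berry–Esseen error is at most $C$ times that bound divided by $\operatorname{var}(F_1)^{1/2}$. We may assume that $\eta+(\lambda-1)^{1/3}$ is below a small constant depending on $\alpha$. The two cases in (c) then apply to $F_1$, with threshold $\{z(1-\eta)^{1/2}-(\lambda-1)^{1/3}\}v^{1/2}$, and give the result. ∎

#### S4.3 Remark 2

We always have $Z^\top QZ\le q$. Theorem 1, applied to $y_{i0}=0$ and $y_{i1}=1$, gives $E(x^\top Z-1)^2\le q$. So the quadratic inequality defining $\mathcal I$ has leading coefficient $1+o_p(1)$, and it holds at $x^\top Y/x^\top Z$. At an endpoint $\tau_0$,
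$$
|x^\top(Y-\tau_0Z)|=z\hat v_*^{1/2}+O(|\tau_0-\tau|\,q^{1/2}).
$$
Since $x^\top(Y-\tau Z)=O_p(v_*^{1/2})$ and $\hat v_*/v_*\to1$ in probability, it follows that $\tau_0-\tau=O_p(v_*^{1/2})$. Substituting this bound gives the claim. ∎

### S5 Corollaries 1–3

*Corollary 1.* For the vector $x$ of Lemma 1(a), condition (1) gives $Ex_i^2\ge4w_i^2$. So $E(xx^\top)$ is feasible in the definition of $V(A)$, which proves the lower bound. Under the Gaussian design, the variance at $t=0$ equals $m^\top Qm$. ∎

*Corollary 2.* Procedure (4) is (2) with $R=I$, $d_{b1}=2w_{b1}$ and $d_{b2}=-2\tilde w_b$, and (5) is (S3). Part (a) follows from Theorems 1 and 2(a).

For (b), put $q_j=Q_{bj,bj}^{1/2}/2\ge w_{bj}$ for a feasible $Q$. Pair $b$ contributes at least
$$
4\sigma_b^2\{(1-\rho_b^2)q_1^2+(q_2-\rho_bq_1)^2\}
$$
to $\operatorname{tr}(AQ)$. This function is convex. At $q_1=w_{b1}$ and $q_2=\max(w_{b2},\rho_bw_{b1})$, both partial derivatives are nonnegative, and the second vanishes if $q_2>w_{b2}$. This point is therefore the constrained minimum. Corollary 1 gives the lower bound (6), and (5) shows that it is attained.

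Under a conventional design $\varepsilon_{b2}=-\varepsilon_{b1}$. With $x_b=(x_{b1},x_{b2})^\top$, condition (1) gives $E(\varepsilon_{b1}x_b)=u_b$, where $u_b=2(w_{b1},-w_{b2})^\top$. Hence $E(x_bx_b^\top)\succeq u_bu_b^\top$. Lemma 1(a) gives the stated lower bound, and (4) with $\tilde w_b=w_{b2}$ attains it. ∎

*Corollary 3.* Let $Q=cW(I-H)W$, so that $Q_{ii}=cw_i^2(1-h_i)$. If $h<1$, the correlation matrix of $Q$ has norm at most $1/(1-h)$. Up to signs, $R$ is a principal submatrix of it, so $\lambda\le1/(1-h)$. Theorems 1 and 2(a) now give (a).

Since $E\varepsilon=0$ and $Q\preceq cW^2$, we have $E\hat v\le m^\top Qm+c\sum_iw_i^2t_i^2/4$, which proves (7). Conversely, Theorem 2(c) with $s_i=cw_i^2/4$ gives
$$
\sum_i\{2c^{-1/2}-(1-h_i)^{1/2}\}_+^2\le1 .
$$
The triangle inequality yields $2(n/c)^{1/2}\le(n-p)^{1/2}+1$, which proves (b).

For (c), take $x$ from Lemma 1(b). The vector $g_i=E(\varepsilon_iW^{-1}x)$ lies in the range of $I-H$ and has $i$th coordinate $2$. So $\|g_i\|_2^2\ge4/(1-h_i)$. The $\varepsilon_i$ are orthonormal, and Bessel's inequality gives
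$$
c(n-p)\ge E\|W^{-1}x\|_2^2\ge\sum_i\frac4{1-h_i}\ge\frac{4n^2}{n-p}. \qquad∎
$$
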